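\documentclass[12pt]{article}
\usepackage{amsmath}

\newcommand{\vsl}{\rlap{/}v}
\newcommand{\nsl}{\rlap{/}n}
\newcommand{\mbp}{m_b^{\text{pole}}}
\newcommand{\mbar}{\overline{m}_b}

\begin{document}

\begin{titlepage}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\vspace{1.5cm}
\begin{center}
\Large\bf\boldmath
Inclusive $B\to X_u\,l\,\nu$ Decays at Large $q^2$:\\
A Conformal Relation and Third-Order Resummation
\unboldmath
\end{center}

\vspace{1.5cm}
\begin{abstract}
\noindent
We study the $B\to X_u\,l\,\nu$ rate with a lower cut on the dilepton
invariant mass. We show to all orders in $\alpha_s$ that the leading matrix
element of the hybrid expansion equals the vacuum correlator of two
static--light currents divided by the circular Wilson loop, up to terms
proportional to the $\beta$ function. The relation reproduces the known
two-loop endpoint spectrum and gives new analytic results at three loops.
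We extend the renormalization-group improvement of the leading term from
next-to-leading order to N$^3$LO and match it to the complete
$O(\alpha_s^3)$ rate. For $q^2>m_b^2/2$ the resummed partonic rate is about
10\% above the published fixed-order value. For $q^2>(M_B-M_D)^2$ we obtain
$\mbox{Br}(B\to X_u\,l\,\nu)=(20.9\pm 2.7)\,|V_{ub}|^2$, with an error now
dominated by third-order power corrections.
\end{abstract}

\end{titlepage}

\section{Introduction}

An inclusive measurement of $|V_{ub}|$ needs a cut that removes the charm
background. Bauer, Ligeti and Luke observed that the cut
$q^2>q_0^2\ge(M_B-M_D)^2$ on the dilepton invariant mass does this while
preserving the local operator product expansion (OPE) \cite{BLL}. The
hadronic final state then carries momenta of order
$\mu_c=(m_b^2-q_0^2)/(2m_b)\approx 1$\,GeV. Neubert separated the scales
$m_b$ and $\mu_c$ by an expansion in $\delta=\mu_c/m_b$ and $\Lambda/\mu_c$
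within the heavy-quark effective theory (HQET). He obtained the leading term
of this hybrid expansion at next-to-leading order (NLO) in
renormalization-group (RG) improved perturbation theory \cite{N}. Becher and
Neubert brought the first correction in $\delta$ to the same accuracy and
found a branching ratio of $(20.9\pm4.0)\,|V_{ub}|^2$ \cite{BN}.

To our knowledge the resummation has stayed at that order, while fixed-order
calculations have advanced by two loops. Czarnecki and Melnikov computed the
$q^2$ spectrum at $O(\alpha_s^2)$ \cite{CM}. At $O(\alpha_s^3)$ it is known
analytically at leading color \cite{LC}, and numerically in full color from
the recent work of Chen, Chen, Guan and Ma \cite{CCGM}. The latter authors
find that the series converges slowly at large $q^2$. (The third-order
analysis in \cite{SF} concerns the shape-function region, where a different
factorization applies.)

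This letter contains two results. The first is the all-order relation
(\ref{relation}) between the HQET matrix element that governs the cut rate
and the vacuum correlator of HQET currents, which is known through
$O(\alpha_s^3)$ \cite{vac2,vac3}. It was noted in \cite{CM} that the
integrals in the two problems are similar but not identical. We show that
the two quantities are connected by a conformal transformation. The second
result is the rate formula (\ref{master}). It contains the full
$O(\alpha_s^3)$ rate of \cite{CCGM} and the subleading logarithms of
\cite{BN}, and at leading power it adds all terms
$\alpha_s^n\ln^k\delta$ with $k\ge n-3$.

Several ideas in the derivation come from other contexts. Continuing QCD to
its fixed point in $4-2\epsilon$ dimensions is the method of \cite{crit},
and our relation has the form of the generalized Crewther relation
\cite{Crewther}. That the partition function of a circular defect fixes the
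relative normalization of defect-changing operators is known in boundary and
defect conformal field theory \cite{defect}. The mismatch between straight
and circular Wilson lines was explained in \cite{DG}. We are not aware of an
earlier application to inclusive decay rates.

\section{The hybrid expansion at higher orders}

We write $a=\alpha_s(\mu)/\pi$ for the $\overline{\rm MS}$ coupling with
$n_f$ massless flavors. In $d=4-2\epsilon$ dimensions it obeys
\begin{equation}\label{beta}
   \frac{da}{d\ln\mu^2}=-a\,[\epsilon+b(a)]\,,\qquad
   b(a)=\frac{\beta_0}{4}\,a+\dots\,,\qquad
   \beta_0=\frac{11}{3}\,C_A-\frac43\,T_Fn_f\,.
\end{equation}
Numerical coefficients refer to $N_c=3$ and $n_f=4$, with the charm mass
neglected in loops as in \cite{BN,CCGM}. This section deals with the
partonic rate, whose hybrid expansion is
\begin{equation}
   \Gamma(\delta)=16\,\Gamma_0\,\delta^3
   \left(\widehat\Gamma_3+\delta\,\widehat\Gamma_4+\dots\right),\qquad
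   \Gamma_0=\frac{G_F^2|V_{ub}|^2m_b^5}{192\pi^3}\,.
\end{equation}
For the moment $m_b$ is the pole mass.

Let $v$ be the velocity of the $b$ quark and $p=m_bv-q$ the momentum of the
final-state partons. At leading power the cut reads
$\omega\equiv v\cdot p<\mu_c$, and the lepton tensor is proportional to
$v^\mu v^\nu-g^{\mu\nu}$. Only the HQET current
$\bar u_L\gamma_\perp^\mu h_v$ contributes, with Wilson coefficient
$C_1(\mu)$. Neither the cut nor the lepton tensor depends on $\vec p$, so
the integral over $\vec p$ puts the two currents at the same point in space.
Hence
\begin{equation}\label{fact}
   \widehat\Gamma_3=C_1^2(\mu)\,F(\mu_c,\mu)\,,\qquad
   F=\frac{3}{\mu_c^3}\int_0^{\mu_c}\!d\omega\,\omega^2\rho(\omega,\mu)\,,
\end{equation}
where $\omega^2\rho$ is the spectral density of the current product along
the time axis, with $\rho=1$ at tree level.

We continue to Euclidean time and place the currents at
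$x_\pm=\pm\tau v/2$. Their OPE starts with
\begin{equation}\label{OPE}
   [\bar h_v\Gamma'u](x_+)\,[\bar u\,\Gamma h_v](x_-)
   =D(\tau,\mu)\,\bar h_v\Gamma'P(\tau)\,\Gamma h_v+\dots\,,
\end{equation}
where $P(\tau)\propto\vsl/\tau^{d-1}$ is the free massless propagator. No
other Dirac structure occurs, because the static quark has no spin
interactions and the light quark conserves chirality. Matrix elements of the
omitted operators between quark states at rest are scaleless. Therefore
$2D/\tau^3=\int_0^\infty d\omega\,\omega^2\rho\,e^{-\omega\tau}$. At each
order $D$ is a polynomial in $L=\ln(\mu\tau e^{\gamma_E}/2)$, and inverting
the Laplace transform of $e^{\nu L}$ gives
\begin{equation}\label{invert}
   \{\rho\,;F\}=D(L\to\partial_\nu)\,e^{\gamma_E\nu}
   \left\{\frac{2\,(\mu/2\omega)^\nu}{\Gamma(3-\nu)}\,;
   \frac{6\,(\mu/2\mu_c)^\nu}{\Gamma(4-\nu)}\right\}\bigg|_{\nu=0}\,.
\end{equation}

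In (\ref{OPE}) the heavy quark is a Wilson line covering the time axis
\emph{outside} the interval $[x_-,x_+]$. In the vacuum correlator of the
same currents the Wilson line covers the interval itself. We call that
correlator $V(\tau,\mu)$, again normalized to one at tree level. To connect
the two we choose a unit vector $n\perp v$ and consider the renormalized,
gauge-invariant Dirac matrix
\begin{equation}
   A(y)=\frac{1}{N_c}\,
   \big\langle u^i(x_+)\,\bar u^j(x_-)\,U_y^{ji}\big\rangle\,,\qquad
   0\le y<\infty\,.
\end{equation}
Here $U_y$ is the Wilson line along the circular arc that runs from $x_+$
through the point $yn$ to $x_-$. For $y=0$ the arc is the straight interval,
so
\begin{equation}\label{small}
   A(0)=V(\tau,\mu)\,P(\tau)\,.
\end{equation}
For $y\gg\tau$ it is a circle of radius $R\simeq y/2$ with a small gap. The
gap is described by the OPE (\ref{OPE}), whose leading operator
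$\bar h_vh_v$ closes the contour. All other operators, and the curvature
corrections, are suppressed by powers of $\tau/R$, up to logarithms at each
order in $a$. Thus
\begin{equation}\label{large}
   A(y)=D(\tau,\mu)\,W(R)\,P(\tau)\,[1+O(\tau/R)]\,,
\end{equation}
where $W(R)=\langle\mbox{tr}\,U_{\rm circle}\rangle/N_c$. In dimensional
regularization $W$ is finite after coupling renormalization \cite{loop}.

The arcs are mapped into one another by the conformal Killing vector
\begin{equation}
   \xi^\mu=\Big(\frac{\tau^2}{4}-x^2\Big)\,n^\mu+2\,(n\cdot x)\,x^\mu\,,
   \qquad \sigma(x)\equiv\frac{\partial\cdot\xi}{d}=2\,n\cdot x\,.
\end{equation}
Indeed, $\xi$ vanishes at $x_\pm$, its flow takes circles to circles, and it
moves the midpoint according to $\dot y=y^2+\tau^2/4$. Every finite $y$ is
reached without any point of the contour passing through infinity. The local
dilatation $\sigma$ also vanishes at $x_\pm$.

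To obtain the Ward identity we normalize the gauge field so that the bare
coupling appears only in the term $G^2/(4g_0^2)$. The quark action and the
Wilson line are then conformally covariant for any $d$. The variation of the
gauge-fixing and ghost terms is BRST exact and does not contribute to $A$
\cite{crit}. The variation of the gluon action amounts to a local rescaling
of $\mu$ by $1+\sigma(x)$ in $g_0^2\propto\mu^{2\epsilon}Z_aa$. Since $g_0$
is RG invariant, (\ref{beta}) shows that this is the same as a local shift
of $a$ proportional to $\sigma(x)\,a\,[\epsilon+b(a)]$. A local derivative
with respect to $a$ inserts the renormalized operator $G^2$. Denoting this
insertion by $A_{G^2}(x)$, we have
\begin{equation}\label{Ward}
   \delta_\xi A\propto[\epsilon+b(a)]\int d^dx\,\sigma(x)\,A_{G^2}(x)\,.
\end{equation}

The integral in (\ref{Ward}) has no poles in $\epsilon$. It converges at
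large $x$, where $A_{G^2}\sim|x|^{-8}$. Any remaining ultraviolet divergence
must be local and linear in $\sigma$, and power counting leaves four
candidates:
\begin{itemize}
\item a renormalization of the endpoints proportional to $\sigma(x_\pm)$;
\item the line integral of $d\sigma/ds$;
\item the line integral of $\sigma$ times the heavy-quark
equation-of-motion operator;
\item the volume integral of $\partial_\mu\sigma$ times a conserved quark
current.
\end{itemize}
Each of them reduces to the values $\sigma(x_\pm)$, which are zero.

It follows that $\delta_\xi A=0$ at the critical point $\epsilon=-b(a)$,
order by order in $a$. At $x_\pm$ the finite transformation acts by
rotations in the $(v,n)$ plane through opposite angles. The fields $u(x_+)$
and $\bar u(x_-)$ are therefore multiplied by the same matrix
$\Sigma=\exp(\theta\,\vsl\nsl)$, from the left and from the right
respectively. Because $\vsl$ anticommutes with $\vsl\nsl$, we get
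$A(y)=\Sigma A(0)\Sigma=A(0)$. At the critical point $W$ does not depend on
$R$. Comparing (\ref{small}) with (\ref{large}) for $y\to\infty$ then gives
$V=DW$.

To return to four dimensions, define $\Phi(a,\epsilon)=\ln(DW/V)$ with
$R=\tau/2$. This is a power series in $a$ without constant term, and its
coefficients are regular at $\epsilon=0$. We have shown that
$\Phi(a,-b(a))=0$, so $\Phi(a,0)=\Phi(a,0)-\Phi(a,-b(a))$ is divisible by
$b(a)$. This is our first result:
\begin{equation}\label{relation}
   D(\tau,\mu)=\frac{V(\tau,\mu)}{W(\tau/2)}\,
   \exp\big[b(a)\,K(a,L)\big]\,,\qquad K=O(a)\,,
\end{equation}
where the coefficients of $K$ are polynomials in $L$ and in the color
factors. In an abelian theory without fermion loops $b=0$, and $\ln W$ is
exactly the one-loop term $\pi^2C_Fa$. Consequently all terms
$(C_F\alpha_s)^n$ are given by
\begin{equation}\label{abelian}
   D=e^{-\pi C_F\alpha_s}\,V\,.
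\end{equation}

The terms generated by a single dressed gluon can be calculated directly.
For one-gluon exchange, the contour of $D$ is the contour of $V$ plus the
infinite straight line. The line produces a repulsive Coulomb potential, as
in the Fermi function of $\beta$ decay \cite{Fermi}. Its effect on the
Wilson segment is scaleless, so it only changes the density of light-quark
states at the origin. With a gluon propagator multiplied by $(\mu^2/k^2)^z$,
the Born approximation to the Dirac equation gives
\begin{align}\label{Coulomb}
   \delta\rho&=-2\,\mbox{P}\!\!\int\!\frac{d^3k}{(2\pi)^3}\,
    \frac{4\pi C_F\alpha_s\,\mu^{2z}}{k^{2+2z}}\,
    \frac{2\omega+k\cos\vartheta}{k^2+2\omega k\cos\vartheta}\nonumber\\
   &=-4C_Fa\Big(\frac{\mu}{2\omega}\Big)^{2z}\int_0^\infty\!\frac{dt}{t^{2z}}
    \left[1+\frac{1-t^2}{2t}\ln\left|\frac{1+t}{1-t}\right|\,\right]
    \nonumber\\
   &=-\pi^2C_Fa\Big(\frac{\mu}{2\omega}\Big)^{2z}
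    \frac{\tan\pi z}{\pi z\,(1-z)}\,.
\end{align}
Here $t=k/(2\omega)$, and we used the Mellin transform
$(\pi/s)\tan(\pi s/2)$ of the logarithm. The integral converges for
$|z|<1/2$, so renormalized quark loops can be inserted directly. The Laplace
transform of (\ref{Coulomb}) is
\begin{equation}\label{Borel}
   \ln\frac{D}{V}\bigg|_{\text{one gluon}}
   =-\pi^2C_Fa\,e^{2z(L-\gamma_E)}\,\Gamma(2-2z)\,\frac{\tan\pi z}{\pi z}\,.
\end{equation}
At $z=0$ this confirms (\ref{relation}) at one loop. The terms
$C_F\beta_0^na^{n+1}$ follow on multiplying by $e^{5z/3}$ and applying
$(\beta_0a\,\partial_z/4)^n$ at $z=0$.

For the complete two-loop term we also need $W$. Allowing for $n_s$ complex
scalars, non-abelian exponentiation \cite{NAE} and the one-loop vacuum
polarization imply
\begin{equation}
   \ln W=\pi^2C_Fa\left\{1+\frac{a}{4}\left[XC_A-\frac{20}{9}\,T_Fn_f
   -\frac89\,T_sn_s+\mbox{const}\times\beta_0\right]+\dots\right\}.
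\end{equation}
In planar ${\cal N}=4$ Yang--Mills theory, the loop without scalar coupling
equals $1+\lambda/8+[1/192+1/(128\pi^2)]\lambda^2+\dots$ \cite{BGT}. There
$T_Fn_f=2C_A$, $T_sn_s=3C_A$ and $\beta_0=0$, and the coupling of
dimensional reduction is $\lambda=4\pi^2N_c\,a\,(1+C_Aa/12)$. This fixes
$X=76/9-\pi^2/3$. For QCD at $L=0$ we now write
\begin{equation}\label{ratio}
   \ln\frac{D}{V}=-\pi^2C_Fa\,\big(1+r_1a+r_2a^2+\dots\big)\,.
\end{equation}
Relation (\ref{relation}) gives $r_1$ at $\beta_0=0$, and (\ref{Borel})
gives its dependence on $n_f$. In $r_2$, exponentiation of $W$ excludes a
term $C_F^2$, and it allows $C_FC_A$ only in the combination $C_F\beta_0$.
We obtain
\begin{align}\label{r12}
   r_1&=\frac{(7-\pi^2)\,C_A-\beta_0}{12}\,,\nonumber\\
   r_2&=\Big(\frac{\pi^2}{12}-\frac{35}{144}\Big)\beta_0^2
    +\Big(\zeta_3-\frac{31}{48}\Big)C_FT_Fn_f
    +\beta_0\,(\kappa_FC_F+\kappa_AC_A)+\kappa_0\,C_A^2\,.
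\end{align}
The second term of $r_2$ comes from the two-loop quark bubble
$a^2C_FT_Fn_f[\zeta_3-\frac{55}{48}-\frac14\ln(\mu^2/k^2)]$, in which
(\ref{Borel}) replaces the logarithm by $-2$. It is distinct from the
$\kappa_F$ term because its factor $C_F$ belongs to the quark in the loop,
whose representation can be chosen freely.

Together with \cite{vac3}, this fixes three of the six color coefficients of
$D$ at three loops, among them the complete $C_F^3$ term. Our argument does
not determine the pure numbers $\kappa_i$. The leading-color calculation
\cite{LC} contains $\kappa_0$ and $\kappa_A+\kappa_F/2$, so one further
number would complete the analytic result for $D$.

We can test (\ref{r12}) against the direct two-loop calculation. At $L=0$
one has $\ln V=C_F(2+\pi^2/3)\,a+C_F\,v_2\,a^2/16$ \cite{vac2,vac3}. The
matching coefficient is $C_1(m_b)=1-C_Fa+C_F\,c_2\,a^2/16$ \cite{match2}.
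The logarithms follow from
$d\ln D/d\ln\mu=-2\,d\ln C_1/d\ln\mu=2\gamma$, with
$\gamma=\frac34C_Fa+C_F\,g_2\,a^2/16$. The inputs are
\begin{align}
   v_2&=C_F\Big(\!-\!\frac{103}{8}+\frac{20\pi^2}{3}-\frac{32\pi^4}{45}
    -8\zeta_3\Big)
    +C_A\Big(\frac{6413}{72}-\frac{5\pi^2}{27}-\frac{8\pi^4}{45}
    -104\zeta_3\Big)\nonumber\\
   &\quad+T_Fn_f\Big(\!-\!\frac{589}{18}+\frac{16\pi^2}{27}
    +32\zeta_3\Big)\,,\nonumber\\
   c_2&=C_F\Big(\frac{1453}{48}-\frac{173\pi^2}{18}
    +\frac{28\pi^2}{3}\ln2-22\zeta_3\Big)
    +T_Fn_f\Big(\frac{445}{36}+\frac{2\pi^2}{3}\Big)\nonumber\\
   &\quad+C_A\Big(\!-\!\frac{6821}{144}+\frac{7\pi^2}{2}
    -\frac{14\pi^2}{3}\ln2+9\zeta_3\Big)
    +T_F\Big(\frac{133}{6}-\frac{20\pi^2}{9}\Big)\,,\nonumber\\
   g_2&=C_F\Big(\frac{8\pi^2}{3}-\frac52\Big)
    +C_A\Big(\frac{49}{6}-\frac{2\pi^2}{3}\Big)-\frac{10}{3}\,T_Fn_f\,.
\end{align}
From (\ref{invert}), (\ref{ratio}) and (\ref{r12}) we then predict
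$\rho=1+C_F(\frac{17}{4}-\frac{2\pi^2}{3})\,a+C_F\,\rho_2\,a^2/16$ at
$\mu=2\omega$, where
\begin{align}
   \rho_2&=C_F\Big(\frac{1173}{8}-\frac{101\pi^2}{3}+\frac{128\pi^4}{45}
    -8\zeta_3\Big)
    +T_Fn_f\Big(\!-\!\frac{1849}{18}+\frac{292\pi^2}{27}+32\zeta_3\Big)
    \nonumber\\
   &\quad+C_A\Big(\frac{20057}{72}-\frac{1070\pi^2}{27}+\frac{52\pi^4}{45}
    -104\zeta_3\Big)\,.
\end{align}
The coefficient of $(1-q^2/m_b^2)^2$ in the normalized spectrum is
$6C_1^2\rho$. Its nonlogarithmic two-loop term is $C_Fa^2$ times
\begin{align}\label{check}
   &C_F\Big(\frac{523}{16}-\frac{71\pi^2}{6}+7\pi^2\ln2+\frac{16\pi^4}{15}
    -\frac{39}{2}\zeta_3\Big)
    +T_Fn_f\Big(\!-\!\frac{117}{4}+\frac{41\pi^2}{9}+12\zeta_3\Big)
    \nonumber\\
   &+C_A\Big(\frac{1103}{16}-\frac{881\pi^2}{72}-\frac{7\pi^2}{2}\ln2
    +\frac{13\pi^4}{30}-\frac{129}{4}\zeta_3\Big)
    +T_F\Big(\frac{133}{8}-\frac{5\pi^2}{3}\Big)\,.
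\end{align}
This agrees term by term with eq.~(4) of \cite{CM}, which was not used in
the derivation.

We turn to the resummation. It requires the three-loop matching coefficient
\cite{match3}, the four-loop anomalous dimension \cite{gamma} and the
four-loop $\beta$ function \cite{beta4}:
\begin{align}\label{inputs}
   C_1(m_b)&=1-\tfrac43\,a_h-8.336\,a_h^2-89.92\,a_h^3\,,\qquad
    a_h=a(m_b)\,,\nonumber\\
   \gamma(a)&=a+2.4877\,a^2+6.2927\,a^3+13.88\,a^4\,,\nonumber\\
   b(a)&=2.0833\,a+3.2083\,a^2+6.3492\,a^3+31.39\,a^4\,.
\end{align}
The RG equation is solved by
$C_1^2(\mu)=C_1^2(m_b)\,E(a)/E(a_h)$, with
\begin{equation}
   E(a)=\exp\int^a\!da'\,\frac{\gamma(a')}{a'\,b(a')}
   =a^{12/25}\exp\big(0.4549\,a+0.4285\,a^2-1.09\,a^3\big)\,.
\end{equation}
We insert $V=1+7.05316\,a+10.1485\,a^2+125.943\,a^3$ at $L=0$ \cite{vac3}
into (\ref{ratio}) and (\ref{invert}). For $\mu=2\mu_c$ the result is
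\begin{align}\label{G3}
   \widehat\Gamma_3&=\Big(1-\frac83\,a_h-14.895\,a_h^2-157.6\,a_h^3\Big)\,
    \frac{E(a)}{E(a_h)}\nonumber\\
   &\quad\times\big(1-2.4396\,a-18.439\,a^2+f_3\,a^3\big)\,,
\end{align}
where $f_3=43.08-\frac43\pi^2r_2$. At NLO this returns the coefficients
$k_1=-3.122$ and $k_2=-1.985$ of \cite{BN}. Expanding in $a_h$, we predict
the logarithms at the first order that has not been calculated. With
$\ell=\ln(m_b/2\mu_c)$,
\begin{equation}\label{fourloop}
   \widehat\Gamma_3\big|_{a_h^4}=77.00\,\ell^4-216.4\,\ell^3-1540\,\ell^2
   +(14.5f_3+21)\,\ell+\mbox{const}\,.
\end{equation}

Two obstacles remain before (\ref{G3}) can be used. The series for $C_1$
converges badly because of a renormalon of order $\Lambda/m_b$, and $f_3$ is
not known separately. We deal with the first by combining $C_1^2$ with the
two powers of the pole mass in $\Gamma_0\delta^3\propto m_b^2\mu_c^3$. Let
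$\mbar=\mbar(\mbar)$ and $\bar a=a(\mbar)$, so that
$\mbp/\mbar=1+\frac43\bar a+9.278\,\bar a^2+94.21\,\bar a^3$ \cite{MvR}.
Evolving $C_1$ from $\mbp$ to $\mbar$ with (\ref{inputs}), we find
\begin{align}
   \ln(\mbp/\mbar)&=\tfrac43\,\bar a+8.389\,\bar a^2+82.63\,\bar a^3\,,
    \nonumber\\
   \ln C_1(\mbar)&=-\tfrac43\,\bar a-7.892\,\bar a^2-82.71\,\bar a^3\,.
\end{align}
The large coefficients cancel almost completely in the product, leaving the
hard function
\begin{equation}\label{hard}
   H(\mu)\equiv\big[\mbp\,C_1(\mu)\big]^2
   =\mbar^2\,\big(1+0.99\,\bar a^2-0.2\,\bar a^3\big)\,
   \frac{E(a)}{E(\bar a)}\,.
\end{equation}

From here on $m_b$ is a low-scale short-distance mass, and $\Gamma_0$,
$\mu_c$ and $\delta$ are defined with it. Our second result is
\begin{equation}\label{master}
   \Gamma(\delta)=\frac{G_F^2|V_{ub}|^2}{12\pi^3}\,\mu_c^3\,(1-\delta)\,
   H(\mu)\,\big[S(\delta,\mu)+\Delta S\big]\,,\qquad\mu\sim\mu_c\,.
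\end{equation}
The series $S=1+s_1a+s_2a^2+s_3a^3$ is defined by requiring (\ref{master})
to reproduce the fixed-order rate through $O(a^3)$. It obeys
$dS/d\ln\mu=2\gamma S$. By (\ref{fact}), its limit for $\delta\to0$ is the
function $F$ written in the new mass scheme. At leading power $S$ therefore
has no large logarithms, and it includes $f_3$ automatically. This removes
the second obstacle, and shows that (\ref{master}) is accurate to N$^3$LO in
RG-improved perturbation theory at leading power.

The term $\Delta S$ retains the subleading logarithms summed in \cite{BN}.
To construct it, take the NLO expression for $\widehat\Gamma_4/C_1^2$ from
that paper, subtract its expansion in $a(\mu)$ through third order, and
multiply by $\delta/(1-\delta)$.

\section{Numerical analysis}

Equation (\ref{master}) holds for any cut, but we have a third-order input
only at $\delta=1/4$. Set $q_0^2=m_b^2/2$ and $\mbp=m_b(1+\eta)$.
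Integrating the spectrum of \cite{CM} and expanding in $\eta$ at fixed
$q_0^2$, we obtain the ratio of the rate to its tree-level value,
\begin{align}\label{kfac}
   k&=1+\tfrac{31}{3}\,\eta+\tfrac{110}{3}\,\eta^2+50\,\eta^3
    -(1.9963+22.24\,\eta+84.4\,\eta^2)\,a_h\nonumber\\
   &\quad-(26.44+252\,\eta)\,a_h^2+p_3\,a_h^3\,.
\end{align}
The authors of \cite{CCGM} use the kinetic mass $m_b=4.554$\,GeV at a cutoff
of 1\,GeV, for which $\eta=0.42252\,a_h+5.3645\,a_h^2+75.57\,a_h^3$
\cite{kin}. Then
\begin{equation}\label{kkin}
   k=1+2.370\,a_h+26.15\,a_h^2+(p_3+710.0)\,a_h^3\,.
\end{equation}
For the sum of their five highest $q^2$ bins they quote
\begin{equation}\label{theirs}
   k=1+0.1647+0.1264+0.09519=1.386\,,
\end{equation}
with a scale uncertainty of $[-4\%,+6\%]$.

We identify (\ref{theirs}) with the range $q^2>m_b^2/2$ and the scale
$\mu=m_b$. This identification is our inference, and it passes three checks.
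The first correction requires $a_h=0.0695$, which is the standard value of
the coupling. Equation (\ref{kkin}) then predicts 0.1263 for the second
correction. Finally, varying $\mu$ by a factor of two reproduces the quoted
uncertainty. The third correction gives $p_3=-426.5\pm1$.

Our default scheme, as in \cite{BN}, is the potential-subtracted (PS) mass
at $\mu_f=\mu_c$. With $l_f=2+\ln(\mu^2/\mu_f^2)$, its definition \cite{PS}
reads
\begin{align}\label{PS}
   \mbp-m_b(\mu_f)=\frac43\,a\,\mu_f\,\Big\{1
    &+\frac a4\,(5.889+\beta_0l_f)\nonumber\\
    &+\frac{a^2}{16}\,\big[211.09+149.48\,l_f+\beta_0^2\,(l_f^2+4)\big]
    \Big\}\,.
\end{align}
At $\delta=1/4$ this gives $\eta=a_h/3+3.805\,a_h^2+58.00\,a_h^3$, and hence
\begin{align}
   k&=1+1.448\,a_h+9.54\,a_h^2+89.7\,a_h^3\,,\nonumber\\
   \ln\big[H(m_b)/m_b^2\big]&=-2\,a_h-10.285\,a_h^2-77.3\,a_h^3\,.
\end{align}
Forming $S=k\,m_b^2/H$ and changing the scale, we find
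\begin{equation}\label{Sres}
   S\big(\tfrac14,2\mu_c\big)=1+2.062\,a+9.50\,a^2+76\,a^3\,.
\end{equation}

In the kinetic scheme the same steps give $1+2.605\,a+20.8\,a^2+154\,a^3$,
which allows a direct comparison with (\ref{theirs}). The mass used there
corresponds to $\mbar=4.19$\,GeV at three loops. We take $\mu=1.5\mu_c$,
vary it between $\mu_c$ and $2\mu_c$, and omit the small term $\Delta S$.
The resummed ratio is
\begin{equation}\label{kres}
   k=1.53\,{}^{+0.12}_{-0.07}\,.
\end{equation}
The central value lies 10\% above (\ref{theirs}) and outside its scale band.
The shift arises because the corrections to $H$ at the hard scale are tiny,
so that the large terms in (\ref{theirs}) belong to the scale $\mu_c$. The
fixed-order series evaluated at that low scale gives a similar number.

The band in (\ref{kres}) is no narrower than the fixed-order one, and
(\ref{Coulomb}) suggests why. Integration over $\omega$ multiplies that
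expression by $3/(3-2z)$ and produces a double pole at $z=3/2$, where the
Borel transform of $V$ is regular \cite{vac3}. (Renormalons in this decay
were studied in \cite{GGR}.) The associated ambiguity is of order
$(\Lambda/\mu_c)^3$, like the weak-annihilation contribution \cite{WA}. We
therefore expect that more loops alone will not reduce the error much.

For the branching ratio we use the normalization of \cite{BN},
\begin{equation}
   \mbox{Br}(B\to X_u\,l\,\nu)\big|_{q^2>q_0^2}
   =B(q_0^2)\,|V_{ub}|^2\,\frac{\tau_B}{1.6\,\mbox{ps}}\,,
\end{equation}
and the cut $q_0^2=(M_B-M_D)^2\simeq11.6$\,GeV$^2$. We take
$\alpha_s(\mbar)=0.2243$ and $\mbar=(4.200\pm0.014)$\,GeV \cite{FLAG}. At
three loops this corresponds to a PS mass of 4.52\,GeV at $\mu_f=2$\,GeV,
the central value of \cite{BN}. Lowering $\mu_f$ to $\mu_c$ with (\ref{PS})
at $\mu=1.5\mu_c$ gives $m_b=4.69$\,GeV, $\mu_c=1.108$\,GeV and
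$\delta=0.236$. We assign an error of 25\,MeV to $m_b$, which includes
20\,MeV for the conversion.

At this value of $\delta$ the spectrum of \cite{CM} gives $s_1=2.055$ and
$s_2=9.41$ for $\mu=2\mu_c$. Both are within 1\% of (\ref{Sres}), and we
approximate $s_3$ by its value at $\delta=1/4$. A 10\% error in $s_3$ would
change $B$ by 0.2.

\begin{table}[t]
\caption{\label{tab}
Contributions to $B(q_0^2)$ for $q_0^2=11.6$\,GeV$^2$ in the PS scheme. The
same $m_b$ and the same hard function (\ref{hard}) are used in all rows.}
\begin{center}
\begin{tabular}{|l|ccc|}
\hline\hline
$\mu/\mu_c$ & 1 & 1.5 & 2\\
\hline
$a(\mu)$ & 0.1359 & 0.1053 & 0.0915\\
$H(\mu)$ [GeV$^2$] & 24.95 & 21.73 & 20.17\\
$\Delta S$ & 0.015 & 0.002 & 0.000\\
\hline
partonic, $S$ through $a$ & 25.2 & 23.2 & 22.1\\
partonic, $S$ through $a^2$ & 25.2 & 24.3 & 23.6\\
partonic, $S$ through $a^3$ & 26.7 & 25.4 & 24.7\\
partonic, including $\Delta S$ & 27.1 & 25.4 & 24.7\\
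$\lambda_1$ and $\lambda_2$ terms & $-5.6$ & $-4.5$ & $-4.0$\\
\hline
total & 21.5 & 20.9 & 20.7\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

Table~\ref{tab} shows the results. The terms of order $(\Lambda/\mu_c)^2$
are the leading-logarithmic expressions of \cite{BN}, evaluated with the
kinetic and chromomagnetic parameters $\lambda_1=-0.3$\,GeV$^2$ and
$\lambda_2(m_b)=0.12$\,GeV$^2$, and with $\bar\mu=m_b$ in the notation of
that paper. Their $O(\alpha_s)$ corrections, which are known at fixed order
\cite{power}, are not included. The scale dependence of these terms partly
cancels that of the partonic rate. We do not rely on this cancellation, and
take half of each range as a separate error. For the mass dependence we use
$B\propto m_b^{9.9}$, and for the terms of order $(\Lambda/\mu_c)^3$ the
estimate $\pm2.0$, both from \cite{BN}. Adding errors in quadrature, we
obtain
\begin{equation}\label{final}
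   B=20.9\pm1.1\,[m_b]\pm1.2\,[\mbox{pert}]\pm0.8\,[\lambda_2]
   \pm2.0\,[\Lambda^3]=20.9\pm2.7\,.
\end{equation}

The central value happens to coincide with that of \cite{BN}. The
perturbative error quoted there, ${}^{+1.8}_{-2.3}$, is to be compared with
$\pm1.4$ from our second and third entries. A larger part of the overall
gain comes from the better known $b$-quark mass: with our mass error, the
NLO analysis would give a total uncertainty of $\pm3.1$.

\section{Conclusions}

We have shown that the HQET matrix element governing $B\to X_u\,l\,\nu$
decays at large $q^2$ is the vacuum correlator of static--light currents
divided by the circular Wilson loop, up to terms proportional to the $\beta$
function. The relation holds to all orders in perturbation theory. It
reproduces the two-loop endpoint spectrum in every color structure, and it
fixes three of the six color coefficients at three loops.

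We have also raised the resummation of the leading term in the hybrid
expansion by two orders, predicted the logarithms at $O(\alpha_s^4)$, and
matched the result to the full third-order rate. The remaining three-loop
constants enter through the numerical result of \cite{CCGM}. Beyond
$O(\alpha_s^3)$, the logarithms at subleading power are still summed only at
NLO.

The prediction (\ref{final}) corresponds to a theoretical uncertainty of
about 6.5\% on $|V_{ub}|$. Further progress depends mainly on the
dimension-six matrix elements, which should be defined in a scheme that
subtracts the renormalon at $z=3/2$.

\begin{thebibliography}{99}

\bibitem{BLL}
C.~W.~Bauer, Z.~Ligeti and M.~Luke, hep-ph/0002161.

\bibitem{N}
M.~Neubert, hep-ph/0006068.

\bibitem{BN}
T.~Becher and M.~Neubert, hep-ph/0105217.

\bibitem{CM}
A.~Czarnecki and K.~Melnikov, hep-ph/0112264.

\bibitem{LC}
L.-B.~Chen, H.~T.~Li, Z.~Li, J.~Wang, Y.~Wang and Q.-F.~Wu,
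arXiv:2309.00762.

\bibitem{CCGM}
L.~Chen, X.~Chen, X.~Guan and Y.-Q.~Ma, arXiv:2602.11537 and
arXiv:2602.11879. The numbers we use are from the first paper.

\bibitem{SF}
M.~Fael, T.~Huber, F.~Lange, J.~M\"uller, K.~Sch\"onwald and
M.~Steinhauser, arXiv:2608.28172.

\bibitem{vac2}
A.~Czarnecki and K.~Melnikov, hep-ph/0110028;
K.~G.~Chetyrkin and A.~G.~Grozin, arXiv:2111.14571.

\bibitem{vac3}
A.~G.~Grozin, arXiv:2411.11080.

\bibitem{crit}
V.~M.~Braun and A.~N.~Manashov, arXiv:1306.5644;
A.~A.~Vladimirov, arXiv:1610.05791;
V.~M.~Braun, A.~N.~Manashov, S.~Moch and M.~Strohmaier, arXiv:1810.04993.

\bibitem{Crewther}
R.~J.~Crewther, Phys.\ Rev.\ Lett.\ {\bf 28} (1972) 1421;
D.~J.~Broadhurst and A.~L.~Kataev, hep-ph/9308274.

\bibitem{defect}
D.~C.~Lewellen, Nucl.\ Phys.\ B {\bf 372} (1992) 654;
Z.~Zhou, D.~Gaiotto, Y.-C.~He and Y.~Zou, arXiv:2401.00039.

\bibitem{DG}
N.~Drukker and D.~J.~Gross, hep-th/0010274.

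\bibitem{loop}
V.~S.~Dotsenko and S.~N.~Vergeles, Nucl.\ Phys.\ B {\bf 169} (1980) 527.

\bibitem{Fermi}
For a field-theory treatment see R.~J.~Hill and R.~Plestid,
arXiv:2309.07343.

\bibitem{NAE}
J.~G.~M.~Gatheral, Phys.\ Lett.\ B {\bf 133} (1983) 90;
J.~Frenkel and J.~C.~Taylor, Nucl.\ Phys.\ B {\bf 246} (1984) 231.

\bibitem{BGT}
M.~Beccaria, S.~Giombi and A.~A.~Tseytlin, arXiv:1712.06874.

\bibitem{match2}
D.~J.~Broadhurst and A.~G.~Grozin, hep-ph/9410240;
A.~G.~Grozin, hep-ph/9810358.

\bibitem{match3}
S.~Bekavac, A.~G.~Grozin, P.~Marquard, J.~H.~Piclum, D.~Seidel and
M.~Steinhauser, arXiv:0911.3356.

\bibitem{gamma}
K.~G.~Chetyrkin and A.~G.~Grozin, hep-ph/0303113;
A.~G.~Grozin, arXiv:2311.09894.

\bibitem{beta4}
T.~van Ritbergen, J.~A.~M.~Vermaseren and S.~A.~Larin, hep-ph/9701390.

\bibitem{MvR}
K.~Melnikov and T.~van Ritbergen, hep-ph/9912391.

\bibitem{kin}
M.~Fael, K.~Sch\"onwald and M.~Steinhauser, arXiv:2005.06487.

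\bibitem{PS}
M.~Beneke, hep-ph/9804241, with the two-loop potential of
Y.~Schr\"oder, hep-ph/9812205.

\bibitem{GGR}
P.~Gambino, E.~Gardi and G.~Ridolfi, hep-ph/0610140.

\bibitem{WA}
M.~B.~Voloshin, hep-ph/0106040.

\bibitem{FLAG}
Y.~Aoki et al.\ (Flavour Lattice Averaging Group), arXiv:2411.04268.

\bibitem{power}
B.~Capdevila, P.~Gambino and S.~Nandi, arXiv:2102.03343;
for dimension six see D.~Moreno, arXiv:2402.13805.

\end{thebibliography}

\end{document}
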